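\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prp}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{crl}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{dfn}[lemma]{Definition}

\newcommand{\power}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\nwd}{\mathsf{nwd}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\Hom}{Hom}

\title{The Isbell problem for every value of the continuum and on every set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E04, 03E05, 03E17}
\keywords{Tukey ordering, Tukey top ultrafilter, nowhere dense ultrafilter, regular ultrafilter, forcing}

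\begin{document}

\begin{abstract}
Cancino-Manr\'iquez and Zapletal showed that consistently all ultrafilters on $\omega$ are Tukey top. We force this over an arbitrary model of $\mathsf{CH}$, preserving cofinalities, with the continuum equal to any $\kappa\geq\aleph_2$ such that $\kappa^{\aleph_0}=\kappa$. No other value is possible. The conclusion survives the addition of random reals, so it is compatible with the existence of a $\nwd$-ultrafilter; this answers one of their questions. We also obtain models in which all uniform ultrafilters on all infinite cardinals are Tukey top, except at the uncountable strong limit cardinals of countable cofinality, where we give a counterexample in $\mathsf{ZFC}$.
\end{abstract}

\maketitle

\section{Introduction.}

In 1965 J. R. Isbell \cite{Isbell} asked how many cofinal types occur among the ultrafilters on $\omega$, ordered by reverse inclusion. For directed sets $P$ and $Q$, one writes $Q\leq_T P$ if some map from $P$ to $Q$ carries cofinal sets to cofinal sets. Every ultrafilter $\U$ on an infinite cardinal $\lambda$ satisfies $\U\leq_T[2^\lambda]^{<\omega}$, and $\U$ is \emph{Tukey top} if the reverse reduction holds too. Isbell showed that every $\lambda$ carries a Tukey top ultrafilter. Much later, D. Milovich \cite{Milovich} obtained an ultrafilter on $\omega$ which is not Tukey top from $\diamondsuit$, and N. Dobrinen and S. Todor\v{c}evi\'c \cite{DT} proved that no $p$-point is Tukey top.

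The problem was solved by J. Cancino-Manr\'iquez and J. Zapletal \cite{CZ}. Given a model of $\mathsf{GCH}+\diamondsuit(\{\alpha<\omega_2:\cf\alpha=\omega_1\})$ and a regular $\kappa\geq\aleph_2$, they force that $\cc=\kappa$ and all ultrafilters on $\omega$ are Tukey top. Their argument depends on Cohen preserving forcing and destroys all $\nwd$-ultrafilters, and they ask in \cite[Section 11]{CZ} whether this is unavoidable. They also note that the conclusion passes to every $\lambda$ with $2^\lambda=\cc$. T. Benhamou, J. T. Moore and L. Serafin \cite{BMS} gave several models in which all uniform ultrafilters on $\omega_1$ are Tukey top, and showed, from large cardinals, that this can fail. We take up three problems left by these results:
\begin{enumerate}
\item Which values can $\cc$ have when all ultrafilters on $\omega$ are Tukey top?
\item Can there be a $\nwd$-ultrafilter in this situation?
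\item On which cardinals can all uniform ultrafilters be Tukey top at once?
\end{enumerate}
They are answered, in this order, by the following theorems.

\begin{thm}\label{main}
Assume $\mathsf{CH}$, and let $\kappa\geq\aleph_2$ satisfy $\kappa^{\aleph_0}=\kappa$. There is a proper, $\omega^\omega$-bounding, $\aleph_2$-c.c.\ forcing extension in which:
\begin{enumerate}
\item $\cc=\kappa$ and all ultrafilters on $\omega$ are Tukey top.
\item $\nwd(\kappa)\leq_K\U^*$ for every ultrafilter $\U$ on $\omega$. In particular, there is no $\nwd$-ultrafilter.
\item Every proper, $\omega^\omega$-bounding, $\aleph_2$-c.c.\ forcing forces that $[\kappa]^{<\omega}\leq_T\U$ for every ultrafilter $\U$ on $\omega$.
\end{enumerate}
\end{thm}

Both conditions on $\kappa$ are necessary (Proposition \ref{necessary}). Singular values such as $\aleph_{\omega_1}$ are allowed, and nothing is assumed about $2^{\aleph_1}$.

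\begin{thm}\label{random}
After adding $\kappa$ random reals to the model of Theorem \ref{main}, $\cc=\kappa$, all ultrafilters on $\omega$ are Tukey top, and there are $\nwd$-ultrafilters. Indeed, every free filter on $\omega$ with fewer than $\cc$ generators extends to one.
\end{thm}

\begin{thm}\label{global}
Call a cardinal \emph{exceptional} if it is an uncountable strong limit cardinal of countable cofinality.
\begin{enumerate}
\item In $\mathsf{ZFC}$, every exceptional cardinal carries a uniform ultrafilter which is not Tukey top.
\item Assume $V=L$, and let $\kappa\geq\aleph_2$ have uncountable cofinality. In the model of Theorem \ref{random}, every uniform ultrafilter on every infinite cardinal which is not exceptional is Tukey top.
\end{enumerate}
\end{thm}

Our forcing keeps the two-layer design of \cite{CZ}. A first layer adds $\aleph_2$ reals, and these determine $\aleph_2$ ideals on $\omega$. A second layer adds $\kappa$ subsets of $\omega$ for each ideal, by a version of S. Shelah's partition forcing \cite{Shelah}. The use of that forcing to raise Tukey types is due to \cite{CZ}, and our Lemma \ref{kill} is the counterpart of their main density argument.

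The difference lies in the choice of the ideals. In \cite{CZ} they are obtained by reflecting saturated filters and guessing the reflections with $\diamondsuit$. Ours are defined from the first layer by an explicit recursion that mentions no ultrafilter. Every ultrafilter misses one of them for the simple reason that it contains at most one member of an almost disjoint family. (Counting of this kind is familiar from the work of B. Balcar, J. Pelant and P. Simon \cite{BPS} on covering $\omega^*$ by nowhere dense sets.) As a result, a single fusion argument replaces the iteration theory and the reduced products of \cite{CZ}.

The paper is organized as follows. Section \ref{prelim} collects preliminary facts. Section \ref{towers} defines the ideals and proves that every ultrafilter misses one. The forcing is introduced in Section \ref{forcing}, and Section \ref{fusion} contains the fusion theorem. Theorems \ref{main} and \ref{random} are proved in Section \ref{models}, and Theorem \ref{global} in Section \ref{uncountable}. We close with some open questions.

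\section{Some preliminary remarks.}\label{prelim}

An ultrafilter on $\omega$ is always assumed to be non-principal. The image of $\U$ under a function $f$ is $f(\U)=\{X:f^{-1}[X]\in\U\}$. As in \cite{CZ}, $\nwd(\kappa)$ is the ideal of nowhere dense subsets of $2^\kappa$, and $\nwd(\kappa)\leq_K\U^*$ means that there is $f:\omega\to2^\kappa$ such that $f^{-1}[N]\notin\U$ for all $N\in\nwd(\kappa)$. If this fails for $\kappa=\omega$, then $\U$ is a \emph{$\nwd$-ultrafilter}. A forcing is \emph{Cohen preserving} if every open dense subset of $2^{<\omega}$ in the extension includes one from the ground model.

The following criterion is classical; see \cite{Isbell,DT}.

\begin{lemma}\label{criterion}
Let $\mu$ be an infinite cardinal. Then $[\mu]^{<\omega}\leq_T\U$ if and only if there are sets $X_\alpha\in\U$, for $\alpha<\mu$, such that $\bigcap_{\alpha\in H}X_\alpha\notin\U$ for all infinite $H\subseteq\mu$.
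\end{lemma}

Taking preimages, we see that $[\mu]^{<\omega}\leq_T f(\U)$ implies $[\mu]^{<\omega}\leq_T\U$. Given subsets $\langle Y_\alpha:\alpha<\mu\rangle$ of $\lambda$ and $H\subseteq\mu$, put
\[
\Hom(H)=\bigcap_{\alpha\in H}Y_\alpha\ \cup\ \bigcap_{\alpha\in H}(\lambda\setminus Y_\alpha).
\]

\begin{lemma}\label{hom}
If $\U$ is an ultrafilter on $\lambda$ and $\Hom(H)\notin\U$ for every countably infinite $H\subseteq\mu$, then $[\mu]^{<\omega}\leq_T\U$.
\end{lemma}

\begin{proof}
Let $X_\alpha$ be whichever of $Y_\alpha$ and $\lambda\setminus Y_\alpha$ is in $\U$. Every infinite subset of $\mu$ has a countably infinite subset $H$ on which the same choice was made, and then $\bigcap_{\alpha\in H}X_\alpha\subseteq\Hom(H)$.
\end{proof}

\begin{prp}\label{necessary}
Suppose that in some cardinal preserving extension of $V$ we have $\cc=\kappa$ and all ultrafilters on $\omega$ are Tukey top. Then $\kappa\geq\aleph_2$ and $\kappa^{\aleph_0}=\kappa$ in $V$.
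\end{prp}

\begin{proof}
The extension has no $p$-points \cite{DT}, so it satisfies $\aleph_1\leq\mathfrak d<\cc$ by \cite{Ketonen}. It also satisfies $\kappa^{\aleph_0}=\kappa$, and hence so does $V$.
\end{proof}

The next proposition is a special case of a theorem of J. Brendle \cite{Brendle}. We include a direct proof.

\begin{prp}\label{nwdexists}
If $\mathsf{cov}(\mathcal N)=\cc$, then every free filter on $\omega$ with fewer than $\cc$ generators extends to a $\nwd$-ultrafilter.
\end{prp}

\begin{proof}
Let $\mathcal B$ be a base of such a filter with $|\mathcal B|<\cc$, and let $f:\omega\to2^\omega$. It is enough to find a nowhere dense $N$ such that $B\cap f^{-1}[N]$ is infinite for all $B\in\mathcal B$, since a recursion of length $\cc$ then handles every $f$.

Split the $n$-th non-empty clopen subset of $2^\omega$ into $2^{n+2}$ non-empty clopen pieces. Choose one piece for each $n$, uniformly and independently, and let $N$ be the complement of the union of the chosen pieces. Then $N$ is nowhere dense, and any given point lies in $N$ with probability at least $1/2$. By Fatou's lemma, the event $e_B$ that $B\cap f^{-1}[N]$ is infinite has probability at least $1/2$.

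These events are downward directed. So there is a decreasing sequence of them whose intersection $e$ has probability $\inf_B\Pr(e_B)$, and then $e\setminus e_B$ is null for every $B\in\mathcal B$. Fewer than $\mathsf{cov}(\mathcal N)$ null sets do not cover $e$, so some outcome lies in every $e_B$.
\end{proof}

\section{Towers of partitions.}\label{towers}

Let $\Lambda=\omega_1\times\omega$. The \emph{level} of $a=(\eta,i)\in\Lambda$ is $\lv(a)=\eta$.

\begin{lemma}\label{scheme}
There are a relation $\preceq$ on $\Lambda$ and, for each limit ordinal $\delta<\omega_1$, a sequence $\langle a^\delta_j:j\in\omega\rangle$ in $\delta\times\omega$, such that:
\begin{enumerate}
\item $\preceq$ is the least reflexive and transitive relation for which always
\[
(\eta,i)\preceq(\eta,i+1),\qquad(\eta,i)\preceq(\eta+1,i),\qquad a^\delta_j\preceq(\delta,j).
\]
\item $\langle a^\delta_j:j\in\omega\rangle$ is increasing and cofinal in $(\delta\times\omega,\preceq)$, and the second coordinate of $a_j^\delta$ is at least $j$.
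\item If $\lv(a)\leq\eta$, then $a\preceq(\eta,i)$ for all sufficiently large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proceed by recursion on levels. The pairs in (1) never decrease the level, so $\preceq$ is determined on $\delta\times\omega$ by the choices made below $\delta$. Clause (3) is clear at $0$ and passes to successors. At a limit $\delta$, clause (3) below $\delta$ shows that the countable set $\delta\times\omega$ is directed. Hence a sequence as in (2) exists, and (3) for $\delta$ follows.
\end{proof}

We fix these objects for the rest of the paper.

\begin{dfn}
Let $s=\langle s_\zeta:\zeta<\omega_1\rangle$ be a sequence of subsets of $\omega$. Define functions $g_\eta:\omega\to\omega$ and sets $B_{(\eta,i)}=\{k:g_\eta(k)\leq i\}$ by recursion:
\begin{enumerate}
\item $g_0(k)=k$.
\item $g_{\eta+1}(k)=0$ if $g_\eta(k)\in s_\eta$, and $g_{\eta+1}(k)=g_\eta(k)$ otherwise.
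\item $g_\delta(k)=\min\{j:k\in B_{a^\delta_j}\}$ for $\delta$ a limit.
\end{enumerate}
For $a=(\eta,i)$, the \emph{$a$-cells} are the sets $\{k:g_\eta(k)=j\}$ with $j>i$. We write $B_a(s)$ when $s$ has to be displayed.
\end{dfn}

By induction, $g_\eta(k)\leq k$; in particular, the minimum in (3) exists. Also by induction, $g_\eta(k)$ depends only on $s\res\eta$ and is a continuous function of it. The $a$-cells, some of which may be empty, partition $\omega\setminus B_a$.

\begin{lemma}\label{cells}\quad
\begin{enumerate}
\item If $a\preceq b$, then $B_a\subseteq B_b$, and each $a$-cell is included in $B_b$ or in a $b$-cell. Hence $B_b\setminus B_a$ and all $b$-cells are unions of $a$-cells.
\item $B_{(\eta+1,i)}=B_{(\eta,i)}\cup g_\eta^{-1}[s_\eta]$, and $B_{(\delta,j)}=B_{a^\delta_j}$ for limit $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The property in (1) is transitive, so it suffices to check it for the pairs in Lemma \ref{scheme}(1), by induction on $\lv(b)$. It is clear for the first two kinds of pairs, and so is the first equality in (2). Let $\delta$ be a limit. By the induction hypothesis the sets $B_{a^\delta_j}$ increase with $j$, which gives the second equality. Moreover, an $a_j^\delta$-cell is either included in or disjoint from each $B_{a^\delta_{j'}}$, so $g_\delta$ is constant on it. This proves (1) for $a^\delta_j\preceq(\delta,j)$.
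\end{proof}

Our ideals will be generated by the sets $B_a(s)$, for suitable subsequences $s$ of a generic sequence of $\aleph_2$ reals. To select the subsequences we use a weak form of club guessing, obtained in the usual way.

\begin{dfn}
A \emph{guessing family} is a set $\C$ of at most $\aleph_2$ strictly increasing functions from $\omega_1$ to $\omega_2$ such that, for every $F:\omega_2^{<\omega_1}\to\omega_2$, some $c\in\C$ satisfies $c(\eta)>F(c\res\eta)$ for all $\eta<\omega_1$.
\end{dfn}

\begin{lemma}\label{guess}
Assume $\mathsf{CH}$. There is a $\sigma$-closed, $\aleph_2$-c.c.\ forcing of size at most $2^{\aleph_1}$ which adds a guessing family.
\end{lemma}

\begin{proof}
For $\gamma<\omega_2$ of cofinality $\omega_1$, let $\mathbb R_\gamma$ consist of the pairs $(e,F)$, where $e\in\gamma^{<\omega_1}$ is strictly increasing and $F:\gamma^{<\omega_1}\to\gamma$. Put $(e',F')\leq(e,F)$ if $e\subseteq e'$, $F'\geq F$ pointwise, and $e'(\eta)>F(e'\res\eta)$ for all $\eta\in\dom e'\setminus\dom e$. Since $\cf\gamma=\omega_1$, this forcing is $\sigma$-closed and adds a strictly increasing $c_\gamma:\omega_1\to\gamma$. There are only $\aleph_1$ possibilities for $e$, and conditions with the same $e$ are compatible. By the $\Delta$-system lemma, the countable support product $\mathbb R$ of the $\mathbb R_\gamma$ is $\aleph_2$-c.c. It is also $\sigma$-closed and has the stated size.

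Each $F:\omega_2^{<\omega_1}\to\omega_2$ in the extension is bounded pointwise by one in the ground model, so we need only consider the latter. By $\mathsf{CH}$, unboundedly many $\gamma<\omega_2$ of cofinality $\omega_1$ satisfy $F[\gamma^{<\omega_1}]\subseteq\gamma$. Given a condition, choose such a $\gamma$ outside its support and put $(\emptyset,F\res\gamma^{<\omega_1})$ at the coordinate $\gamma$. This forces that $c_\gamma$ works for $F$.
\end{proof}

\begin{dfn}
A \emph{fan} is a non-empty perfect subset of $\power(\omega)$ in which any two distinct members have finite intersection.
\end{dfn}

Being a fan is a $\Pi^1_1$ property of the code, so a fan remains one when reinterpreted in an extension. For $\bar s=\langle s_\xi:\xi<\omega_2\rangle$ and $c\in\C$, let $\bar s\circ c=\langle s_{c(\zeta)}:\zeta<\omega_1\rangle$.

\begin{prp}\label{cover}
Suppose that $V$ satisfies $\mathsf{CH}$ and has a guessing family $\C$. Let $V'$ be an $\aleph_2$-c.c.\ extension of $V$ preserving $\omega_1$. In $V'$, let $\bar s=\langle s_\xi:\xi<\omega_2\rangle$ be a sequence of distinct sets, each belonging to a fan coded in $V$. Then for every ultrafilter $\U\in V'$ on $\omega$ there is $c\in\C$ such that $B_a(\bar s\circ c)\notin\U$ for all $a\in\Lambda$.
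\end{prp}

\begin{proof}
An ultrafilter on $\omega$ contains at most one member of each fan, and only $\aleph_1$ fans are coded in $V$. So it contains $s_\xi$ for only boundedly many $\xi<\omega_2$.

For $e\in\omega_2^{<\omega_1}\cap V$ of length $\eta$, let $g^e$ be the function $g_\eta$ computed from $\langle s_{e(\zeta)}:\zeta<\eta\rangle$. If $g^e(\U)$ is non-principal, let $F(e)=\sup\{\xi:s_\xi\in g^e(\U)\}<\omega_2$. Otherwise let $F(e)=0$. By the chain condition, $F$ is bounded pointwise by a function from $V$. So there is $c\in\C$ with $c(\eta)>F(c\res\eta)$ for all $\eta$.

We show by induction on $\eta$ that $B_{(\eta,i)}(\bar s\circ c)\notin\U$ for all $i$. For $\eta=0$ these sets are finite, and at a limit they have already occurred at lower levels. Suppose the statement holds for $\eta$. Then $g^{c\res\eta}(\U)$ is non-principal, so it does not contain $s_{c(\eta)}$. The statement for $\eta+1$ now follows from Lemma \ref{cells}(2).
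\end{proof}

\section{The forcing.}\label{forcing}

In this section and the next, $V$ satisfies $\mathsf{CH}$, $\C$ is a guessing family, and $\kappa=\kappa^{\aleph_0}\geq\aleph_2$. The elements of $\omega_2$ are the \emph{base coordinates}, and the elements of $Z=\C\times\kappa$ are the \emph{side coordinates}. When a side coordinate $(c,\alpha)$ is under discussion, $g_\eta$, $B_a$ and the $a$-cells are regarded as functions of $\bar s\in\power(\omega)^{\omega_2}$, computed from $\bar s\circ c$.

\begin{dfn}
A condition in $\PP$ is a function $p$, with domain a countable subset of $\omega_2\cup Z$, such that:
\begin{enumerate}
\item For each base coordinate $\xi\in\dom p$, $p(\xi)$ is a fan.
\item For each side coordinate $z=(c,\alpha)\in\dom p$, $p(z)=(a^z_p,h^z_p)$, where:
\begin{enumerate}
\item $a_p^z\in\Lambda$ and $c[\lv(a_p^z)]\subseteq\dom p$;
\item $h^z_p:\power(\omega)^{\omega_2}\to\power(\omega)$ is continuous and depends only on the coordinates in $c[\lv(a_p^z)]$;
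\item $h^z_p(\bar s)\subseteq B_{a_p^z}(\bar s\circ c)$ for all $\bar s$.
\end{enumerate}
\end{enumerate}
Let $[p]=\{\bar s\in\power(\omega)^{\omega_2}:s_\xi\in p(\xi)\text{ for all }\xi\in\omega_2\cap\dom p\}$. We say that \emph{$q$ extends $p$ at $z$} if $a_p^z\preceq a_q^z$ and, for all $\bar s\in[q]$, the set $h^z_q(\bar s)$ is the union of $h^z_p(\bar s)$ and some $a_p^z$-cells. Finally, $q\leq p$ if $\dom p\subseteq\dom q$, $[q]\subseteq[p]$, and $q$ extends $p$ at every side coordinate in $\dom p$.
\end{dfn}

Thus $p(z)$ describes a subset of $\omega$ which equals $h_p^z$ on $B_{a_p^z}$ and splits no $a_p^z$-cell. The order is transitive by Lemma \ref{cells}. We omit the superscript $z$ when it is clear.

Any coordinate can be added to the domain of a condition, using an arbitrary fan or the pair $((0,0),\emptyset)$. We can also \emph{raise} $a_p^z$ to any $b\succeq a_p^z$, by keeping $h_p^z$ and adding the missing base coordinates. Both operations produce extensions, and so does shrinking fans.

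\begin{lemma}\label{cc}
$\PP$ has size $\kappa$ and is $\aleph_2$-c.c.
\end{lemma}

\begin{proof}
By $\mathsf{CH}$, there are $\aleph_1$ possible values at each coordinate, so $|\PP|=\kappa^{\aleph_0}=\kappa$. By the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two which agree on their common domain. Their union extends both.
\end{proof}

Let $G$ be generic. By compactness and density, for each $\xi<\omega_2$ there is a unique $s_\xi$ lying in $p(\xi)$ for all $p\in G$ with $\xi\in\dom p$. The $s_\xi$ are distinct, since any two fans have disjoint subfans. Let $\bar s_G=\langle s_\xi:\xi<\omega_2\rangle$, and for $z\in Z$ let
\[
x_z=\bigcup\{h_p^z(\bar s_G):p\in G,\ z\in\dom p\}.
\]
If $q\leq p$, then $h_q\cap B_{a_p}=h_p$ on $[q]$. This is an identity between continuous functions, so it remains true in $V[G]$. As $G$ is directed, $x_z\cap B_{a_p}(\bar s_G\circ c)=h_p(\bar s_G)$ whenever $p\in G$ and $z=(c,\alpha)\in\dom p$.

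For $c\in\C$, define $\varphi_c:\omega\to2^\kappa$ by letting $\varphi_c(k)(\alpha)=1$ if and only if $k\in x_{(c,\alpha)}$.

\begin{lemma}\label{kill}
Let $c\in\C$, and let $\langle\nu_n:n\in\omega\rangle\in V$ be a sequence of finite partial functions from $\kappa$ to $2$ with pairwise disjoint domains. In $V[G]$ there is $a\in\Lambda$ such that for every $k\notin B_a(\bar s_G\circ c)$ there is $n$ with $\nu_n\subseteq\varphi_c(k)$.
\end{lemma}

\begin{proof}
Let $p\in\PP$. We may assume that $(c,\alpha)\in\dom p$ for all $\alpha\in\bigcup_n\dom\nu_n$. Choose $\eta<\omega_1$ above the levels of all the $a_p^{(c,\alpha)}$; we may assume that $c[\eta]\subseteq\dom p$. Choose $i_0<i_1<\cdots$ such that $a_p^{(c,\alpha)}\preceq(\eta,i_n)$ for all $\alpha\in\dom\nu_n$, and put $J_n=B_{(\eta,i_{n+1})}\setminus B_{(\eta,i_n)}$. For $\alpha\in\dom\nu_n$, the set $J_n$ is a union of $a_p^{(c,\alpha)}$-cells. So we obtain $q\leq p$ by setting, for all such $n$ and $\alpha$,
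\[
a_q^{(c,\alpha)}=(\eta,i_{n+1}),\qquad
h_q^{(c,\alpha)}=\begin{cases}h_p^{(c,\alpha)}\cup J_n&\text{if }\nu_n(\alpha)=1,\\ h_p^{(c,\alpha)}&\text{if }\nu_n(\alpha)=0.\end{cases}
\]
This condition forces that $\nu_n\subseteq\varphi_c(k)$ for all $k\in J_n$. The sets $J_n$ cover the complement of $B_{(\eta,i_0)}$.
\end{proof}

\section{A fusion theorem.}\label{fusion}

To meet a dense set at a side coordinate we have to fix the values on some cells. In the end, all cells fixed in this way must lie inside a single set $B_a$. Given a countable model $M$ with $M\cap\omega_1=\delta$, we achieve this at the base coordinates $c(\delta)$, which lie outside $M$ and can therefore be given fans designed for the purpose.

\begin{thm}\label{fusionthm}
Let $\chi$ be large, and let $M\prec H(\chi)$ be countable and contain $\PP$, $\C$, $\kappa$ and the objects of Lemma \ref{scheme}. Let $p\in\PP\cap M$. For each $l\in\omega$, let $D_l\in M$ be an open dense subset of $\PP\times2^{<\omega}$ and let $u_l\in2^{<\omega}$. Then there are $q\leq p$, strings $v_l\supseteq u_l$ and finite sets $E_l\subseteq\PP\cap M$ such that each $E_l$ is predense below $q$ and $E_l\times\{v_l\}\subseteq D_l$.
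\end{thm}

\begin{proof}
Let $\delta=M\cap\omega_1$ and write $a_j=a_j^\delta$. Each $a_j$ is in $M$. At any side coordinate, put
\[
C_0=B_{a_0},\qquad C_j=B_{a_j}\setminus B_{a_{j-1}}\quad(j>0).
\]
By Lemma \ref{cells}, $C_j=\{k:g_\delta(k)=j\}$. Enumerate $M\cap\omega_2$ as $\{\xi_i:i\in\omega\}$ and $M\cap Z$ as $\{z_i:i\in\omega\}$ without repetitions, with $z_i=(c_i,\alpha_i)$. We have $c_i[\delta]\subseteq M$. On the other hand, $\theta_i=c_i(\delta)$ is not in $M$, because $c_i\in M$ is injective and $\delta\notin M$. The $\theta_i$ need not be distinct.

Let $\Theta_l=\{\theta_i:i<l\}$. Split $\omega$ into consecutive non-empty intervals $N_0,N_1,\dots$ so that the functions from $\Theta_l$ to the set of binary strings of length $l$ can be listed as $\{f_n:n\in N_l\}$. Note that $l\leq\min N_l$. For a fan $K$, put $K\res k=\{s\cap k:s\in K\}$.

\medskip
\noindent\textbf{Step 1: a decreasing sequence in $M$.}
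We build conditions $p=p_0\geq p_1\geq\cdots$ in $M$ and strictly increasing sequences of integers $\langle m_n\rangle$ and $\langle k_n\rangle$, with $m_0=k_0=0$, such that for all $i<n$:
\begin{enumerate}
\item[(i)] $\xi_i,z_i\in\dom p_n$ and $a_{p_n}^{z_i}=a_{m_n}$.
\item[(ii)] $p_{n+1}(\xi_i)\res k_n=p_n(\xi_i)\res k_n$, and each member of this set is the trace on $k_n$ of two distinct members of $p_{n+1}(\xi_i)\res k_{n+1}$.
\end{enumerate}

Suppose $p_n$, $m_n$ and $k_n$ are given. Call $r\leq p_n$ \emph{faithful} if $r(\xi_i)\res k_n=p_n(\xi_i)\res k_n$ for all $i<n$. An \emph{$n$-pattern} is a pair $\pi=(\sigma,\tau)$, where $\sigma\in\prod_{i<n}(p_n(\xi_i)\res k_n)$ and $\tau$ is a partial function from $n\times\{1,\dots,m_n\}$ to $2$. There are finitely many $n$-patterns. For faithful $r$, let $r^\pi$ be the result of making the following changes to $r$, for each $i<n$:
\begin{itemize}
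\item replace $r(\xi_i)$ by $\{s\in r(\xi_i):s\cap k_n=\sigma(i)\}$;
\item add $C_j$ to $h_r^{z_i}$ if $\tau(i,j)=1$, and remove $C_j$ from $h_r^{z_i}$ if $\tau(i,j)=0$.
\end{itemize}
For $j\leq m_n$ we have $a_j\preceq a_r^{z_i}$, so the changes to $h_r^{z_i}$ take place inside $B_{a_r}$ and involve only permitted coordinates. Hence $r^\pi$ is a condition, although it need not extend $r$. It belongs to $M$ if $r$ does, and $r'\leq r$ implies $(r')^\pi\leq r^\pi$ for faithful $r'$ and $r$.

\begin{claim}
Let $r\in M$ be faithful, and let $t\in M$ satisfy $t\leq r^\pi$. Then there is a faithful $r'\leq r$ in $M$ with $(r')^\pi\leq t$.
\end{claim}

\begin{proof}
Let $r'$ agree with $t$, except as follows. For $i<n$, put
\[
r'(\xi_i)=t(\xi_i)\cup\{s\in r(\xi_i):s\cap k_n\neq\sigma(i)\}.
\]
For a side coordinate $(c,\alpha)\in\dom r$, let $O$ be the clopen set of those $\bar s$ such that $s_{\xi_i}\cap k_n=\sigma(i)$ for all $i<n$ with $\xi_i\in c[\lv(a_t)]$. Put $a_{r'}=a_t$ and
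\[
h_{r'}=h_r\cup(h_t\setminus B_{a_r})\ \text{ on }O,\qquad h_{r'}=h_r\ \text{ off }O.
\]
Then $r'$ is a condition in $M$. Every $\bar s\in[r']\cap O$ agrees on $c[\lv(a_t)]$ with a member of $[t]$, so $h_t\setminus B_{a_r}$ is a union of $a_r$-cells at $\bar s$. Thus $r'\leq r$, and $r'$ is faithful. Finally $[(r')^\pi]=[t]\subseteq O$, and on this set
\[
h_{(r')^\pi}=h_{r^\pi}\cup(h_t\setminus B_{a_r})=h_t.\qedhere
\]
\end{proof}

Let $n\in N_l$. During the steps in $N_l$ we keep a current string, which starts as $u_l$. Begin with $r=p_n$ and go through the $n$-patterns one at a time. For each pattern $\pi$, choose $(t,v)\in D_l\cap M$ such that $t\leq r^\pi$ and $v$ extends the current string. Make $v$ the current string, and replace $r$ by the condition $r'$ given by the claim.

After the last pattern, add $\xi_n$ and $z_n$ to the domain of $r$. All levels occurring in $r$ are below $\delta$, so there is $m_{n+1}>m_n$ with $a_r^{z_i}\preceq a_{m_{n+1}}$ for all $i\leq n$. Raise these to $a_{m_{n+1}}$, call the result $p_{n+1}$, and choose $k_{n+1}$ as in (ii).

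Let $v_l$ be the current string after the last step in $N_l$, and let
\[
E_l=\{p_{n+1}^\pi:n\in N_l,\ \pi\text{ is an $n$-pattern}\}.
\]
As $D_l$ is open, $E_l\times\{v_l\}\subseteq D_l$.

\medskip
\noindent\textbf{Step 2: the condition $q$.}
The domain of $q$ is $\{\xi_i,\theta_i,z_i:i\in\omega\}$. Put $q(\xi_i)=\bigcap_{n>i}p_n(\xi_i)$, which is a fan by (ii). For $\theta\in\bigcup_l\Theta_l$ and $y\in2^\omega$, put
\[
S_\theta(y)=\bigcup\{(m_n,m_{n+1}]:\exists l\ (\theta\in\Theta_l,\ n\in N_l,\ f_n(\theta)=y\res l)\}.
\]
The map $S_\theta$ is continuous, its values are infinite, and $S_\theta(y)\cap S_\theta(y')$ is finite for $y\neq y'$. So $S_\theta$ is a homeomorphism onto a fan, which we take as $q(\theta)$. This determines $[q]$, and $[q]\subseteq[p_n]$ for all $n$.

Now consider $z_i$. Let $n_i=\min N_{i+1}$, so that $n_i>i$, and let $b_i=(\delta+1,m_{n_i})$. Define
\[
H_i(\bar s)=\{k:k\in h^{z_i}_{p_n}(\bar s)\text{ for }n=\max\{k,n_i\}\}.
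\]
This function is continuous and depends only on the coordinates in $c_i[\delta]$. For $n\geq k$ we have $g_\delta(k)\leq k\leq m_n$, and so $k\in B_{a_{m_n}}$. It follows that $H_i=\bigcup_{n\geq n_i}h^{z_i}_{p_n}$ on $[q]$. Therefore:
\begin{equation}\label{star}
\text{on $[q]$, for all $n\geq n_i$, $H_i$ is the union of $h^{z_i}_{p_n}$ and some $a_{m_n}$-cells.}
\end{equation}
Put $q(z_i)=(b_i,H_i\cap B_{b_i})$. Since $c_i[\delta+1]\subseteq\dom q$, $q$ is a condition. We have $a_{m_{n_i}}\preceq(\delta,m_{n_i})\preceq b_i$, so by \eqref{star} and Lemma \ref{cells}, $q$ extends $p_{n_i}$ at $z_i$. Hence
\begin{equation}\label{late}
\text{$q$ extends $p_n$ at $z_i$ whenever $n\leq n_i$ and $z_i\in\dom p_n$.}
\end{equation}
In particular, $q\leq p$.

\medskip
\noindent\textbf{Step 3: $E_l$ is predense below $q$.}
Let $r\leq q$. We extend $r$ finitely many times to get below a member of $E_l$.

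First shrink $r(\theta)$, for each $\theta\in\Theta_l$, so that all members of $S_\theta^{-1}[r(\theta)]$ have the same restriction to $l$. Let $n\in N_l$ be such that $f_n$ lists these restrictions. Then
\begin{equation}\label{go}
(m_n,m_{n+1}]\subseteq s_{\theta_i}\quad\text{for all }\bar s\in[r]\text{ and }i<l.
\end{equation}
Next, shrink $r(\xi_i)$ for $i<n$ so that $r(\xi_i)\res k_n$ has a single element $\sigma(i)$. For $i<l$, raise $a_r^{z_i}$ so that $a_{m_{n+1}}\preceq a_r^{z_i}$.

Fix $i<l$ and consider the coordinate $z_i$. Note that $n_i\leq n$. The set $C_j$ is included in $B_{b_i}$ if $j\leq m_{n_i}$ or $j\in s_{\theta_i}$, and it is a $b_i$-cell otherwise. Since $r\leq q$, at each point of $[r]$ we have:
\begin{enumerate}
\item[(a)] $h_r\cap C_j=H_i\cap C_j$, if $j\leq m_{n_i}$ or $j\in s_{\theta_i}$;
\item[(b)] $h_r\cap C_j\in\{\emptyset,C_j\}$ otherwise.
\end{enumerate}
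For each $j$ with $m_{n_i}<j\leq m_n$, shrink $r(\theta_i)$ to decide whether $j\in s_{\theta_i}$. Suppose that $j\notin s_{\theta_i}$ is decided. If $h_r\cap C_j=\emptyset$ throughout $[r]$, put $\tau(i,j)=0$. Otherwise some $k$ lies in $h_r\cap C_j$ at some point of $[r]$. By continuity, we can shrink finitely many fans so that $k\in h_r\cap C_j$ throughout $[r]$. Then $C_j\subseteq h_r$ throughout $[r]$ by (b), and we put $\tau(i,j)=1$.

Do this for all $i<l$, and leave $\tau$ undefined elsewhere. Then $\pi=(\sigma,\tau)$ is an $n$-pattern, and we claim that $r\leq p_{n+1}^\pi$. Clearly $[r]\subseteq[p_{n+1}^\pi]$. If $i\geq l$ and $z_i\in\dom p_{n+1}$, then $\pi$ does not change $p_{n+1}(z_i)$ and $n+1\leq\min N_{l+1}\leq n_i$. So \eqref{late} shows that $r$ extends $p_{n+1}^\pi$ at $z_i$.

Let $i<l$ and work on $[r]$. By \eqref{go}, clause (a) applies to every $j\leq m_{n+1}$ with $(i,j)\notin\dom\tau$. By \eqref{star}, $H_i\cap B_{a_{m_{n+1}}}=h_{p_{n+1}}$. Together with the choice of $\tau$, this gives
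\[
h_r\cap B_{a_{m_{n+1}}}=h_{p_{n+1}^\pi}.
\]
For $j>m_{n+1}$, the set $h_r\cap C_j$ is one of $\emptyset$, $C_j$ and $H_i\cap C_j$. By Lemma \ref{cells} and \eqref{star}, each of these is a union of $a_{m_{n+1}}$-cells. So $r$ extends $p_{n+1}^\pi$ at $z_i$ as well.
\end{proof}

\begin{crl}\label{proper}
$\PP$ is proper, $\omega^\omega$-bounding and Cohen preserving.
\end{crl}

\begin{proof}
Let $D_l$ run through the sets $D\times2^{<\omega}$, where $D\in M$ is open dense in $\PP$. Then $q$ is $(M,\PP)$-generic, and it leaves only finitely many possibilities for each value of each name in $M$ for an element of $\omega^\omega$. This proves the first two assertions. Given a name $\dot D\in M$ for an open dense subset of $2^{<\omega}$, let $D_l=\{(r,v):r\Vdash v\in\dot D\}$ for all $l$, and let $u_l$ run through $2^{<\omega}$. Then $\{v_l:l\in\omega\}$ is dense, and $q$ forces it to be included in $\dot D$.
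\end{proof}

\section{Assembling the models.}\label{models}

\begin{proof}[Proof of Theorem \ref{main}]
First force with the poset of Lemma \ref{guess}, and call the extension $V$. No countable sequences are added, so $\mathsf{CH}$ and $\kappa^{\aleph_0}=\kappa$ hold in $V$. Let $G$ be $\PP$-generic over $V$. By Lemma \ref{cc} and Corollary \ref{proper}, the two-step iteration is proper, $\omega^\omega$-bounding and $\aleph_2$-c.c., so it preserves cofinalities. By properness, each real of $V[G]$ has a name built from countably many conditions. Hence $\cc\leq\kappa$ in $V[G]$.

We prove (3) first. Let $V'$ be a proper, $\omega^\omega$-bounding, $\aleph_2$-c.c.\ extension of $V[G]$. It is then an extension of $V$ of the same kind. Let $\U\in V'$ be an ultrafilter on $\omega$. By Proposition \ref{cover}, there is $c\in\C$ such that none of the sets $B_a=B_a(\bar s_G\circ c)$ is in $\U$. We apply Lemma \ref{hom} to the sets $Y_\alpha=x_{(c,\alpha)}$, for $\alpha<\kappa$.

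Let $H\in V'$ be a countably infinite subset of $\kappa$. By properness, $H$ is included in a set $A\in V$ which is countable in $V$. By the bounding property, there is in $V$ a partition $\langle A_n:n\in\omega\rangle$ of $A$ into finite sets, each of which meets $H$. Apply Lemma \ref{kill} to the functions with constant value $0$ on the $A_n$, and again to those with constant value $1$. We get $a,b\in\Lambda$ such that every $k\notin B_a\cup B_b$ lies outside $Y_\alpha$ for some $\alpha\in H$ and inside $Y_\beta$ for some $\beta\in H$. Thus $\Hom(H)\subseteq B_a\cup B_b\notin\U$, and so $[\kappa]^{<\omega}\leq_T\U$.

Taking $V'=V[G]$, we see that $\cc\geq\kappa$, because a set can occur only finitely often in a sequence as in Lemma \ref{criterion}. This gives (1).

For (2), work in $V[G]$, and let $\U$ and $c$ be as above. Let $N\subseteq2^\kappa$ be nowhere dense. A maximal disjoint family of basic open sets missing $N$ is countable. So there are a countably infinite $A\subseteq\kappa$ and an open dense $O\subseteq2^A$ such that $y\res A\notin O$ for all $y\in N$. By Corollary \ref{proper}, we may assume that $A$ and a code for $O$ are in $V$.

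For each finite $F\subseteq A$ there is a finite partial function $\nu$ from $A\setminus F$ to $2$ all of whose extensions in $2^A$ lie in $O$. To find it, treat the members of $2^F$ one after another. Hence there is in $V$ a sequence $\langle\nu_n:n\in\omega\rangle$ with pairwise disjoint domains such that no member of $N$ extends any $\nu_n$. By Lemma \ref{kill}, $\varphi_c^{-1}[N]\subseteq B_a$ for some $a$, so $\varphi_c^{-1}[N]\notin\U$. Thus $\varphi_c$ witnesses $\nwd(\kappa)\leq_K\U^*$. Preimages of nowhere dense sets under the projection $2^\kappa\to2^\omega$ are nowhere dense, so $\U$ is not a $\nwd$-ultrafilter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
The measure algebra adding $\kappa$ random reals is c.c.c.\ and $\omega^\omega$-bounding. Since $\kappa^{\aleph_0}=\kappa=\cc$, it forces $\mathsf{cov}(\mathcal N)=\cc=\kappa$. Now apply Theorem \ref{main}(3) and Proposition \ref{nwdexists}.
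\end{proof}

\section{Ultrafilters on uncountable cardinals.}\label{uncountable}

We begin with the counterexample. Its proof adapts the convergent sequence argument used for $p$-points in \cite{DT}.

\begin{proof}[Proof of Theorem \ref{global}(1)]
Let $\lambda$ be exceptional. Partition $\lambda$ into infinite sets $I_n$, for $n\in\omega$, whose cardinalities increase strictly to $\lambda$. Let $\U_n$ be a uniform ultrafilter on $I_n$ and let $\mathcal W$ be an ultrafilter on $\omega$. For $X\subseteq\lambda$ put $A(X)=\{n:X\cap I_n\in\U_n\}$. Then $\U=\{X:A(X)\in\mathcal W\}$ is a uniform ultrafilter on $\lambda$. We show that $[\lambda^+]^{<\omega}\nleq_T\U$.

Let $X_\alpha\in\U$ for $\alpha<\lambda^+$. Write $\alpha\sim_n\beta$ if $A(X_\alpha)=A(X_\beta)$ and $X_\alpha\cap I_m=X_\beta\cap I_m$ for all $m\leq n$. As $\lambda$ is a strong limit, each $\sim_n$ has fewer than $\lambda$ classes. So there is $\alpha$ whose $\sim_n$-class is infinite for every $n$. Choose distinct $\alpha_n\sim_n\alpha$. For $m\in A(X_\alpha)$ we have
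\[
I_m\cap\bigcap_{n\in\omega}X_{\alpha_n}=I_m\cap X_\alpha\cap\bigcap_{n<m}X_{\alpha_n}\in\U_m.
\]
Hence $\bigcap_nX_{\alpha_n}\in\U$, and Lemma \ref{criterion} applies.
\end{proof}

An ultrafilter $\U$ on $\lambda$ is \emph{regular} if there are sets $R_\xi\in\U$, for $\xi<\lambda$, such that each point lies in only finitely many of them. The next proof uses a variant of Hausdorff's independent family, which also underlies Isbell's construction.

\begin{prp}\label{regular}
If $2^{<\lambda}=\lambda$ and $\cf\lambda>\omega$, then every regular ultrafilter on $\lambda$ is Tukey top.
\end{prp}

\begin{proof}
Let $\mathcal T$ be the collection of all countably infinite sets $T$ such that $T\subseteq2^\gamma$ for some ordinal $\gamma<\lambda$. Then $|\mathcal T|\leq\lambda$. So, given a regular $\U$, there are sets $R_T\in\U$ for $T\in\mathcal T$ such that $w_x=\{T:x\in R_T\}$ is finite for each $x<\lambda$.

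Fix $x$. Choose $t^0_{x,T},t^1_{x,T}\in T$ for all $T\in w_x$ so that the chosen sequences are pairwise incomparable. To do so, go through $w_x$ in order of non-increasing length $\gamma$. Each sequence chosen earlier is comparable with at most one member of the current $T$, and $T$ is infinite. For $f\in2^\lambda$, put
\[
Y_f=\{x<\lambda:t^1_{x,T}\subseteq f\text{ for some }T\in w_x\}.
\]

Let $H\subseteq2^\lambda$ be countably infinite. Since $\cf\lambda>\omega$, there is $\gamma<\lambda$ such that the restrictions $f\res\gamma$, for $f\in H$, are distinct. They form a set $T\in\mathcal T$. Let $x\in R_T$. Some $f\in H$ extends $t^1_{x,T}$, and then $x\in Y_f$. Some $f'\in H$ extends $t^0_{x,T}$, and then $x\notin Y_{f'}$ by incomparability. So $\Hom(H)$ is disjoint from $R_T$, and Lemma \ref{hom} applies.
\end{proof}

Regularity will be supplied by the following theorem. In it, $K$ is the Dodd--Jensen core model.

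\begin{thm}[H.-D. Donder \cite{Donder}]\label{donder}
Suppose that there is no inner model with a measurable cardinal, and let $\lambda$ be an uncountable cardinal with $(\lambda^+)^K=\lambda^+$. Then every uniform ultrafilter on $\lambda$ is regular.
\end{thm}

The cardinals between $\cf\cc$ and $\cc$ need a separate argument. That random reals make the uniform ultrafilters on $\omega_1$ Tukey top was shown in \cite{BMS}. We combine random reals with eventually different functions.

\begin{lemma}\label{middle}
Let $\mu=\cf\kappa>\omega$. After adding $\kappa$ random reals, $[\kappa^+]^{<\omega}\leq_T\U$ for every uniform ultrafilter $\U$ on $\mu$.
\end{lemma}

\begin{proof}
In the ground model $W$, choose functions $f_\gamma:\mu\to\kappa$, for $\gamma<\kappa^+$, any two of which agree only on a bounded set. This is done by recursion: write $\gamma$ as an increasing union of sets $I_i$ of size less than $\kappa$, for $i<\mu$, and pick $f_\gamma(i)\notin\{f_\beta(i):\beta\in I_i\}$. View the random generic as a function $r:\kappa\times\mu\to2$, and put $Y_\gamma=\{i<\mu:r(f_\gamma(i),i)=1\}$.

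Let $H\in W[r]$ be a countably infinite subset of $\kappa^+$. Then $H\in W[r\res A]$ for some countable $A\in W$. Choose $i_0<\mu$ such that $A\subseteq\kappa\times i_0$ and, for each $i\geq i_0$, the values $f_\gamma(i)$ for $\gamma\in H$ are distinct. For such $i$, the infinite set $\{(f_\gamma(i),i):\gamma\in H\}$ belongs to $W[r\res A]$ and is disjoint from $A$. The rest of $r$ is random over $W[r\res A]$, so $r$ is not constant on this set. Thus $\Hom(H)\subseteq i_0$, and Lemma \ref{hom} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}(2)]
In $L$ we have $\kappa^{\aleph_0}=\kappa$. The model of Theorem \ref{random} is reached from $L$ by three $\aleph_2$-c.c.\ forcings of size at most $\kappa$, and it has the same cofinalities as $L$. Let $\mu=\cf\kappa$. Counting names at each step shows that $\kappa^\lambda$ keeps its value from $L$ for every uncountable $\lambda$. Hence, in the final model,
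\[
2^\lambda=\kappa\ \ (\omega\leq\lambda<\mu),\qquad 2^\lambda\leq\kappa^+\ \ (\mu\leq\lambda\leq\kappa),\qquad 2^\lambda=\lambda^+\ \ (\kappa<\lambda).
\]
The model is a set generic extension of $L$, so $K=L$ and Theorem \ref{donder} applies to every uncountable cardinal. Let $\U$ be a uniform ultrafilter on an infinite cardinal $\lambda$ which is not exceptional.

Suppose $\lambda<\mu$. There are no measurable cardinals, so $\U$ is countably incomplete and has a non-principal image on $\omega$. By Theorem \ref{random}, $[\kappa]^{<\omega}\leq_T\U$.

Suppose $\mu\leq\lambda\leq\kappa$. By regularity there are sets $R_\xi\in\U$, for $\xi<\mu$, such that each point lies in finitely many of them. Put $f(x)=\sup\{\xi:x\in R_\xi\}$. Since $f\geq\xi$ on $R_\xi$, the ultrafilter $f(\U)$ is uniform on $\mu$. By Lemma \ref{middle}, $[\kappa^+]^{<\omega}\leq_T\U$.

Suppose $\lambda>\kappa$. Then $2^{<\lambda}=\lambda$. Moreover $\cf\lambda>\omega$, because every limit cardinal above $\kappa$ is a strong limit. So Proposition \ref{regular} applies.

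In each case $\U$ is Tukey top.
\end{proof}

\section{Final remarks and open questions.}

The bounding hypothesis in Theorem \ref{main}(3) cannot be dropped. Adding $\kappa$ Cohen reals makes $\mathfrak d=\cc$, and then there is a $p$-point \cite{Ketonen}. All models constructed here, like those of \cite{CZ}, satisfy $\mathfrak d=\aleph_1$. The only restriction we know is $\mathfrak d<\cc$.

\begin{question}
Is it consistent that $\mathfrak d>\aleph_1$ and all ultrafilters on $\omega$ are Tukey top?
\end{question}

D. Chodounsk\'y and O. Guzm\'an \cite{CG} showed that there are no $p$-points after adding $\aleph_2$ Silver reals to a model of $\mathsf{CH}$. The next question is raised in \cite{CGV}. We do not settle it: our side coordinates are tailored to the sets $B_a$, and Lemma \ref{kill} depends on this.

\begin{question}
Are all ultrafilters on $\omega$ Tukey top in the Silver models?
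\end{question}

Theorem \ref{random} suggests looking at the classes of ultrafilters that lie between $p$-points and $\nwd$-ultrafilters, studied in \cite{Brendle}.

\begin{question}
Is it consistent that all ultrafilters on $\omega$ are Tukey top and there is a measure zero ultrafilter? A discrete ultrafilter?
\end{question}

\end{document}
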